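\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
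\numberwithin{equation}{section}

\title[Kodaira vanishing on log canonical Fano varieties]{On the Kodaira vanishing theorem for log canonical Fano varieties in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish the Ambro--Fujino form of the Kodaira vanishing theorem for strictly log canonical Fano threefolds with standard coefficients in large characteristic. We also show that it fails for log canonical Fano fourfolds in every characteristic $p>5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,B)$ be a projective lc pair and let $D$ be a $\Z$-divisor such that $D-(K_X+B)$ is ample. In characteristic zero, the vanishing theorem of Ambro and Fujino says that $H^i(X,\sO_X(D))=0$ for $i>0$ (\cite{Amb}, \cite[Theorem 5.6.4]{Fuj}). In characteristic $p>0$ this can fail even on smooth Fano varieties, as Totaro \cite{Tot} showed for every $p$. The dimension of his examples grows with $p$. He therefore asked whether Fano varieties of dimension $n$, smooth or more general, satisfy Kodaira vanishing once $p$ exceeds a bound depending only on $n$.

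For klt del Pezzo surfaces, the answer is affirmative by Cascini, Tanaka, and Witaszek \cite{CTW}, and $p>5$ suffices by Arvidsson, Bernasconi, and Lacini \cite{ABL}. Kawakami \cite{KawCY} treated log Calabi--Yau surfaces with standard coefficients. In dimension three, Kawakami and Tanaka \cite{KT} proved that $H^i(X,\sO_X)=0$ for $i>0$ on Gorenstein canonical weak Fano threefolds when $p>5$, and a recent preprint of Jiang \cite{Jia} proves Kawamata--Viehweg vanishing on threefolds of Fano type for large $p$. These results on threefolds require klt singularities. Beyond the klt case, there are vanishing theorems for Witt vector cohomology \cite{NT} and local vanishing theorems for lc singularities \cite{AP,AB}.

In this paper, we study Totaro's question for lc singularities. Our first result is the global vanishing theorem in dimension three.

\begin{theo}\label{A}
There is a positive integer $p_0$ for which the following holds. Let $(X,B)$ be a three-dimensional projective pair over an algebraically closed field of characteristic $p>p_0$. Assume that $(X,B)$ is lc but not klt, that $B$ has standard coefficients, and that $-(K_X+B)$ is ample. If $D$ is a $\Z$-divisor such that $D-(K_X+B)$ is ample, then
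\[
H^i(X,\sO_X(D))=0\quad\text{for all } i>0.
\]
In particular, $H^i(X,\sO_X)=0$ for all $i>0$.
\end{theo}

Our second result shows that no such bound exists in dimension four, even without a boundary.

\begin{theo}\label{B}
Over every algebraically closed field of characteristic $p>5$, there are a projective lc fourfold $X$ and a $\Z$-divisor $D$ such that $-K_X$ and $D-K_X$ are ample and
\[
\dim H^1(X,\sO_X(D))\geq \up{(p-5)/4}>0.
\]
\end{theo}

Together with Jiang's theorem for klt pairs, this answers the question in every dimension.

\begin{coro}\label{C}
The following are equivalent for a positive integer $n$.
\begin{enumerate}
\item There is a bound $p_0(n)$ such that, in characteristic $p>p_0(n)$, we have $H^i(X,\sO_X(D))=0$ for every $i>0$, every $n$-dimensional projective lc variety $X$ with $-K_X$ ample, and every $\Z$-divisor $D$ with $D-K_X$ ample.
\item $n\leq 3$.
\end{enumerate}
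\end{coro}

\begin{rem}\leavevmode
\begin{enumerate}
\item The preprint \cite{Jia} is used only for the klt case of Corollary \ref{C}. The constant in Theorem \ref{A} comes from Kawakami's liftability theorem for surfaces (Theorem \ref{lift}), and we do not make it explicit.
\item The divisor in Theorem \ref{B} is $\Q$-Cartier. We make no claim about Cartier divisors on fourfolds.
\item Koll\'ar \cite{Kol23} used unipotent bundles on elliptic curves and a cone construction to find, in every positive characteristic, lc fourfold pairs with an lc center that is not weakly normal. Our fourfold has similar ingredients. Diagonal quotients involving a cone over an elliptic curve and a torsion translation also appear in \cite{NS}.
\end{enumerate}
\end{rem}

\subsection{Sketch of proof of Theorem \ref{A}}
Put $A\coloneqq D-(K_X+B)$, and enlarge $B$ to an lc boundary $\Delta$ with $K_X+\Delta\sim_\Q0$. We have no control over the new coefficients.

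\textbf{Step 1:} Show that the quotient of $\sO_X(D)$ by its multiplier subsheaf has no higher cohomology (Proposition \ref{centers}). On two-dimensional lc centers, we lift a log resolution to the Witt vectors. On one-dimensional lc centers, we prove a numerical form of Kawamata's subadjunction that allows wild ramification.

\textbf{Step 2:} On a dlt modification with reduced boundary $S$, run a $(K+\Delta-S)$-MMP with scaling of $A$. By Step 1, applied to the intermediate ample models, replacing $A$ by $A-tS$ can only enlarge the higher cohomology of $K+\up{A}$ (Lemma \ref{descent}).

\textbf{Step 3:} Increase $t$ until $A-tS$ is about to lose bigness, and compute the cohomology on a Mori fiber space. This gives the vanishing for the multiplier subsheaf (Proposition \ref{nadel}).

The $(K+\Delta-S)$-MMP is used for surfaces in \cite{KawCY}. Proving vanishing on threefolds by repeated restriction to boundary surfaces goes back to \cite{HW} and \cite{BK}, and \cite{Jia} uses it for plt pairs of Picard rank one.

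\begin{notation}
We work over an algebraically closed field $k$ of characteristic $p>5$. Boundaries are $\Q$-divisors, and our terminology for singularities is that of \cite{Kol13}. The \emph{standard coefficients} are $1$ and the numbers $1-\frac1m$ with $m\in\Z_{>0}$. Ample divisors are understood to be $\Q$-Cartier. On a variety projective over an affine variety $U$, positivity is relative to $U$. We also write:
\begin{itemize}
\item $\{A\}\coloneqq A-\down{A}$, so that $\up{A}=A+\{-A\}$;
\item $H^i(X,D)\coloneqq H^i(X,\sO_X(D))$;
\item $W(k)$ for the Witt ring of $k$.
\end{itemize}
\end{notation}

\section{Preliminaries}

\subsection{Birational geometry of threefolds}
Threefold pairs have log resolutions \cite{CP}, and lc threefold pairs have $\Q$-factorial dlt modifications \cite{Bir}. On a $\Q$-factorial dlt threefold, the components of the reduced boundary are normal \cite{HX}. We also need the following results.

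\begin{thm}[{\cite{Bir,BW,GNT,Tan}}]\label{mmp}
Let $(Y,\Gamma)$ be a threefold pair, projective over a quasi-projective base, and let $N$ be a $\Q$-Cartier $\Q$-divisor. In \textup{(1)--(3)}, assume that $(Y,\Gamma)$ is klt and work over the base.
\begin{enumerate}
\item If $N$ is nef and $N-(K_Y+\Gamma)$ is nef and big, then $N$ is semiample.
\item If $N$ is nef and big, then $(Y,\Gamma+H)$ is klt for some $0\leq H\sim_\Q N$.
\item If $Y$ is $\Q$-factorial, $\Gamma$ is big, $N$ is nef and big, and $K_Y+\Gamma+N$ is nef, then a $(K_Y+\Gamma)$-MMP with scaling of $N$ exists and terminates.
\item If $(Y,\Gamma)$ is lc and projective over $k$ and $N$ is semiample, then there is $0\leq H\sim_\Q N$ such that $(Y,\Gamma+2H)$ is lc. Consequently, $(Y,\Gamma+H)$ has the same lc places as $(Y,\Gamma)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite{BK}}]\label{GR}
Let $(Y,\Gamma)$ be a klt threefold pair.
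\begin{enumerate}
\item Let $g\colon V\to Y$ be a log resolution and $\Gamma'\geq0$ a $\Q$-divisor with snc support such that $\down{\Gamma'}=0$ and $g_*\Gamma'\leq\Gamma$. If a $\Z$-divisor $N$ is $\Q$-linearly equivalent to $K_V+\Gamma'$ over $Y$, then $R^jg_*\sO_V(N)=0$ for $j>0$.
\item The sheaf $\sO_Y(N)$ is Cohen--Macaulay for every $\Q$-Cartier $\Z$-divisor $N$.
\end{enumerate}
\end{thm}

For a $\Q$-Cartier $\Q$-divisor $A$ on a normal threefold $Y$ and a log resolution $g\colon V\to Y$ of $(Y,\Supp A)$, we put
\[
J(A)\coloneqq K_V+\up{g^*A},\qquad \HH^i(A)\coloneqq H^i(V,J(A)).
\]

\begin{lem}\label{models}
If $\{-A\}\leq\Gamma$ for some klt pair $(Y,\Gamma)$, then
\[
Rg_*\sO_V(J(A))=\sO_Y(K_Y+\up{A}).
\]
In general, $Rg_*\sO_V(J(A))$ is independent of $V$, and $\HH^i(A)$ depends only on the pullback of $A$ to sufficiently high models.
\end{lem}
\begin{proof}
The higher direct images vanish by Theorem \ref{GR} with $\Gamma'=\{-g^*A\}$. Write $K_V+\Gamma_V=g^*(K_Y+\Gamma)$. A local section $\varphi$ of $\sO_Y(K_Y+\up{A})$ satisfies $\ddiv\varphi+K_Y+\Gamma+A\geq0$. Pulling back and rounding down, we get
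\begin{equation}\label{round}
\ddiv\varphi+K_V+\down{g^*A+\Gamma_V}\geq0.
\end{equation}
The coefficients of $\Gamma_V$ are less than one, so $\down{g^*A+\Gamma_V}\leq\up{g^*A}$. This proves the first assertion. The second follows by applying the first to $(V,\{-g^*A\})$.
\end{proof}

\subsection{Liftability and vanishing on surfaces}
The following theorem is the only place where $p>5$ is not enough.

\begin{thm}[{\cite[Theorems 1.3 and 2.11]{KawBS}}]\label{lift}
There is an integer $p_0\geq5$ such that the following hold for $p>p_0$.
\begin{enumerate}
\item Let $E$ be a reduced divisor on a normal projective surface $T$ with $\kappa(T,K_T+E)\leq0$. Then there is a log resolution $\pi\colon\widetilde T\to T$ such that $(\widetilde T,\pi^{-1}_*E+\Exc(\pi))$ lifts to $W(k)$.
\item Let $(\widetilde T,\widetilde E)$ be a projective snc surface pair that lifts to $W(k)$. If $P$ is a nef and big $\Q$-divisor with $\Supp\{P\}\subset\widetilde E$, then $H^1(\widetilde T,-\up{P})=0$.
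\end{enumerate}
\end{thm}

\begin{lem}\label{surface}
Assume $p>p_0$. Let $T$ be a normal projective surface such that $-K_T$ is numerically equivalent to an effective $\Q$-divisor. Then $H^i(T,K_T+\up{A})=0$ for $i>0$ and every nef and big $\Q$-divisor $A$.
\end{lem}
\begin{proof}
We use Mumford's pullback and intersection numbers. Let $\up{A}=P+N$ be the Zariski decomposition \cite{Sak}. Since $A$ is nef, we have $N\leq\{-A\}$, and hence $\up{P}=\up{A}$. Put $E\coloneqq\Supp N$. Then $P\cdot(K_T+E)=P\cdot K_T\leq0$. Thus any member of $|m(K_T+E)|$ is supported on curves orthogonal to $P$. Their intersection matrix is negative definite, so $\kappa(T,K_T+E)\leq0$. For $\pi$ as in Theorem \ref{lift}, we have $\pi_*\sO_{\widetilde T}(-\up{\pi^*P})=\sO_T(-\up{A})$, and therefore
\[
H^1(T,-\up{A})\subset H^1(\widetilde T,-\up{\pi^*P})=0.
\]
Also $H^0(T,-\up{A})=0$. We conclude by Serre duality.
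\end{proof}

\subsection{Fibered surfaces}
We next prove a numerical canonical bundle formula. The reduction to pairs of sections in its proof is familiar from characteristic zero (cf.\ \cite{PS}). We write $e(x/Q)$ for the ramification index of a finite morphism of smooth curves at a point $x$ over $Q$.

\begin{lem}\label{cbf}
Let $h\colon T\to C$ be a morphism from a smooth projective surface to a smooth curve with $h_*\sO_T=\sO_C$. Let $\Delta$ be a $\Q$-divisor with snc support and coefficients at most one, such that $K_T+\Delta\equiv0$ and the horizontal part of $\Delta$ has standard coefficients. For $Q\in C$, let $t_Q$ be the largest $t$ such that $(T,\Delta+th^*Q)$ is sub-lc. Then $t_Q=1$ for almost all $Q$, and the following hold.
\begin{enumerate}
\item $\deg K_C+\sum_Q(1-t_Q)\leq0$.
\item Let $H$ be a horizontal component of $\Delta$ with coefficient one. If $x\in H$ lies over $Q$ and $d_x$ is the coefficient of $(\Delta-H)|_H$ at $x$, then $1-d_x=e(x/Q)t_Q$.
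\end{enumerate}
\end{lem}
\begin{proof}
A general fiber is integral of arithmetic genus at most one, hence smooth since $p>3$. The horizontal part of $\Supp\Delta$ has degree at most four, so it is generically \'etale over $C$. Thus $t_Q=1$ for general $Q$. Note that $t_Q$ and the different on $H$ are unchanged by crepant birational modifications over $C$.

\textbf{Case 1: The general fiber is elliptic.} Here $\Delta$ is vertical. Pass to the relatively minimal model, where $\Delta$ becomes $h^*(\sum n_QQ)$. Write $h^*Q=m_QF_Q$, where $F_Q$ is a curve in Kodaira's list, with lc threshold $c_Q$ and Euler number $\epsilon_Q$. Then $t_Q=c_Q/m_Q-n_Q$. For the types $\mathrm{I}_n,\mathrm{II},\mathrm{III},\mathrm{IV},\mathrm{I}_n^*,\mathrm{IV}^*,\mathrm{III}^*,\mathrm{II}^*$, the number $12(1-c_Q)$ equals $0,2,3,4,6,8,9,10$, respectively, and is at most $\epsilon_Q$. Hence
\[
\chi(\sO_T)=\tfrac1{12}c_2(T)\geq\tfrac1{12}\sum\epsilon_Q\geq\sum(1-c_Q).
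\]
By \cite[Theorem 2]{BM}, the divisor $K_T$ is numerically the pullback of a divisor of degree $\deg K_C+\chi(\sO_T)+\sum(\ell_Q+a_Q/m_Q)$. Here $\ell_Q,a_Q\geq0$ are integers, and $a_Q=m_Q-1$ if $\ell_Q=0$. It follows that
\[
0\geq\deg K_C+\sum\Bigl(n_Q+1-c_Q+1-\frac1{m_Q}\Bigr)\geq\deg K_C+\sum(1-t_Q).
\]

\textbf{Case 2: The general fiber is rational.} The horizontal components split into sections over a Galois cover $C'\to C$ whose group embeds in the symmetric group $\mathfrak S_4$. This cover is tame. Under crepant pullback, the numbers $t_Q$ and $1-d_x$ are multiplied by the respective ramification indices (\cite[2.41--2.43]{Kol13}). By the Hurwitz formula, we may therefore assume that the horizontal part is $\sum b_iH_i$, where the $H_i$ are sections.

For $i\neq j$, choose a birational map to $C\times\PP^1$ that takes $H_i$ and $H_j$ to the sections $0$ and $\infty$. After blowing up $T$, all these maps are morphisms. Let $\Delta_{ij}$ be the crepant pullback of $C\times\{0,\infty\}$. Then $K_T+\Delta_{ij}\sim h^*K_C$, and $(T,\Delta_{ij}+h^*Q)$ is sub-lc for every $Q$. Since $0\leq b_i\leq1$ and $\sum b_i=2$, some convex combination $\Delta'$ of the $\Delta_{ij}$ has the same horizontal part as $\Delta$. Thus $\Delta=\Delta'+h^*(\sum n_QQ)$ with $\sum n_Q=-\deg K_C$, and $t_Q\geq1-n_Q$. This proves (1).

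In the situation of (2), there are at most three sections. We can make all of them constant on $C\times\PP^1$. On this model the vertical part of the boundary is a pullback $h^*(\sum n_QQ)$, and $t_Q=1-n_Q=1-d_x$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

We assume $p>p_0$ in Subsections \ref{s1}--\ref{s3}.

\subsection{Vanishing on the non-klt locus}\label{s1}
We shall use the following setting both globally and near a fiber of a Mori fiber space.

\begin{defn}
Let $U$ be an affine variety, possibly $\Spec k$. A \emph{Calabi--Yau pair over $U$} will mean an lc threefold pair $(Y,\Delta)$, projective over $U$, such that $K_Y+\Delta\sim_\Q0$ and the non-klt locus is nonempty and lies over one closed point of $U$. We call it \emph{good} if $Y$ is $\Q$-factorial and $(Y,\{\Delta\})$ is klt. A $\Q$-Cartier $\Q$-divisor $A$ is \emph{admissible} if $\{-A\}\leq\Delta$ and the coefficients of $\{-A\}$ outside $\down{\Delta}$ are standard.
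\end{defn}

If $(Y,\Delta)$ is good and $S=\down{\Delta}$, then $S\neq0$ and $(Y,\Delta-\delta S)$ is klt for $0<\delta\leq1$. Hence Lemma \ref{models} gives
\begin{equation}\label{good}
\HH^i(A)=H^i(Y,K_Y+\up{A})
\end{equation}
for admissible $A$. Admissibility is preserved by pullback to a dlt modification, by adding rational multiples of $S$, and by the steps of an MMP.

\begin{prop}\label{centers}
Let $(Z,\Delta)$ be a Calabi--Yau pair over $U$, let $A$ be an ample admissible divisor, and let $g\colon V\to Z$ be a log resolution. Put $D\coloneqq K_Z+\up{A+\delta\down{\Delta}}$ for $0<\delta\ll1$. If $R^1g_*\sO_V(J(A))=0$, then
\[
H^i\bigl(Z,\sO_Z(D)/g_*\sO_V(J(A))\bigr)=0\quad\text{for } i>0.
\]
\end{prop}
\begin{proof}
We may assume that $g$ factors as $V\xrightarrow{g'}Y\xrightarrow{f}Z$ through a $\Q$-factorial dlt modification, and that the strict transforms of the components of $\down{\Delta}$ are disjoint. Write $K_V+\Delta_V=g^*(K_Z+\Delta)$ and $J\coloneqq J(A)$. Consider the prime divisors that have coefficient one in $\Delta_V$ and an integral coefficient in $g^*A$. They are projective over $k$. Let $S'$ be the sum of the non-exceptional ones and $S''$ the sum of the exceptional ones, and put $J^+\coloneqq J+S'+S''$.

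We have $D\leq K_Z+\Delta+A$ and $\down{g^*A+\Delta_V}\leq\up{g^*A}+S'+S''$. The computation \eqref{round} therefore shows that $g_*\sO_V(J^+)=\sO_Z(D)$.

\textbf{Step 1: Two-dimensional centers.} Let $T$ be a component of $S'$, with image $T_Y\subset Y$. Adding a principal divisor to $A$, we may assume $T\not\subset\Supp g^*A$. Then
\[
\mathcal F_T\coloneqq\sO_T(J+T)\cong\sO_T(K_T+\up{g^*A|_T}).
\]
By relative vanishing for birational morphisms of surfaces \cite[Theorem 10.4]{Kol13}, this sheaf has no higher direct images under $g$ or $g'$. The pair $(Y,T_Y+\{-f^*A\})$ is plt. Hence Lemma \ref{models} and the computation \eqref{round} give an exact sequence
\[
0\to\sO_Y(K_Y+\up{f^*A})\to\sO_Y(K_Y+T_Y+\up{f^*A})\to g'_*\mathcal F_T\to0.
\]
The first two terms are Cohen--Macaulay, so the third is reflexive on the normal surface $T_Y$. Thus it equals $\sO_{T_Y}(K_{T_Y}+\up{f^*A|_{T_Y}})$. The divisor $f^*A|_{T_Y}$ is nef and big, and $-K_{T_Y}$ is numerically effective in the sense of Lemma \ref{surface}, by adjunction. That lemma shows that $g_*\mathcal F_T$ has no higher cohomology.

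Since $R^1g_*\sO_V(J)=0$, we obtain $R^1g_*\sO_V(J+S')=0$ and
\[
g_*\sO_V(J+S')/g_*\sO_V(J)=\bigoplus_{T\subset S'}g_*\mathcal F_T.
\]
It remains to treat the sheaf
\[
\sQ\coloneqq\sO_Z(D)/g_*\sO_V(J+S')=g_*\sO_{S''}(J^+).
\]
Its support has dimension at most one. For each curve $W\subset\Supp\sQ$ with normalization $\nu\colon C\to W$, we shall construct a line bundle $\mathcal L$ with $H^1(C,\mathcal L)=0$ and a map $\nu_*\mathcal L\to\sQ$ that is surjective at the generic point $\eta$ of $W$. The sum of these maps has a cokernel of finite support, so this will imply $H^1(Z,\sQ)=0$.

\textbf{Step 2: The generic point of $W$.} Let $\Sigma$ be the union of the components of $S''$ that dominate $W$. For $0\neq\varphi\in\sO_Z(D)_\eta$, the $\Q$-Cartier divisor
\[
R\coloneqq\ddiv\varphi+K_Z+\Delta+A
\]
is effective near $\eta$. Along each component of $\Sigma$, the coefficient of $g^*R$ equals that of $\ddiv\varphi+J^+$. Thus $\varphi$ has nonzero image in $\sQ_\eta$ if and only if $\eta\notin\Supp R$. Fix such a $\varphi$ and absorb $\ddiv\varphi$ into the canonical divisors $K_Z$ and $K_V$.

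Near $\eta$ we now have $0\leq D\leq R=0$. Hence $\Delta=\up{A+\delta\down{\Delta}}-A$ near $\eta$, and this divisor has standard coefficients. Moreover, the above criterion gives $\sQ_\eta=K$, where $K\coloneqq k(C)$. Over $\eta$, the divisor $J^+$ is effective and contains no component of $\Sigma$. Therefore $H^0(\Sigma_\eta,\sO)$ embeds in $\sQ_\eta$, and
\begin{equation}\label{conn}
H^0(\Sigma_\eta,\sO_{\Sigma_\eta})=K.
\end{equation}

\textbf{Step 3: Subadjunction.} For a component $T$ of $\Sigma$, put $\Delta_T\coloneqq(\Delta_V-T)|_T$, and let $T\to C_T\to C$ be the Stein factorization. We have $K_T+\Delta_T\equiv0$. The horizontal part of $\Delta_T$ is the different computed on a dlt modification of the surface germ $(\Spec\sO_{Z,\eta},\Delta)$ that extracts $T$. So it has standard coefficients \cite[Corollary 3.45]{Kol13}, and Lemma \ref{cbf} provides numbers $t_Q$ for $Q\in C_T$.

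We claim that, for $P\in C$, the number
\[
\theta_P\coloneqq t_Q/e(Q/P)
\]
is independent of the choice of $T$ and of $Q$ over $P$. Suppose that $H$ is a horizontal component of $T\cap T'$, and that $x\in H$ lies over $Q\in C_T$ and $Q'\in C_{T'}$. Both surfaces induce the different $(\Delta_V-T-T')|_H$ on $H$. Lemma \ref{cbf} (2) gives
\[
t_Q/e(Q/P)=(1-d_x)/e(x/P)=t_{Q'}/e(Q'/P).
\]
Now extend the valuation of $P$ to an algebraic closure $\overline K$. An irreducible component of $\Sigma_{\overline K}$ is given by some $T$ and a $K$-embedding $k(C_T)\to\overline K$. It thus determines a pair $(T,Q)$, and every pair arises in this way. Components that meet give the same number by the last equation. As $\Sigma_{\overline K}$ is connected by \eqref{conn}, the claim follows.

Taking $P$ general, we see that all the morphisms $C_T\to C$ have the same inseparable degree. If it were greater than one, an element of $K\setminus K^p$ would have a $p$-th root in each $k(C_T)$. These roots agree on the intersections of the components of $\Sigma_\eta$, which contradicts \eqref{conn}. Hence $C_T\to C$ is separable, say of degree $d$. Lemma \ref{cbf} (1) and the Hurwitz inequality give
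\begin{align*}
0&\geq d\deg K_C+\sum_Q\bigl(e(Q/P)-1\bigr)+\sum_Q\bigl(1-e(Q/P)\theta_P\bigr)\\
&=d\deg(K_C+B_C),
\end{align*}
where $P$ denotes the image of $Q$ and $B_C\coloneqq\sum_P(1-\theta_P)P$. Put
\[
\mathcal L\coloneqq\sO_C(\up{\nu^*R-B_C}).
\]
Since $R\sim_\Q A$ is ample, we have $\deg\mathcal L>\deg K_C$, and so $H^1(C,\mathcal L)=0$.

\textbf{Step 4: The map to $\sQ$.} Let $u\in K$ be a local section of $\nu_*\mathcal L$. On each $T\subset\Sigma$, it defines a rational section of $\sO_T(J^+)$ that is regular along the horizontal curves. Let $E\subset T$ be a curve of multiplicity $\mu$ in the fiber over $P\in C$. Let $r$ be the coefficient of $P$ in $\nu^*R$, and $b$ that of $E$ in $\Delta_T$. We have $\ord_Pu+r>-\theta_P$ by the definition of $\mathcal L$, and $b+\mu\theta_P\leq1$ by the definition of $\theta_P$. Hence
\[
\ord_Eu+\mu r-b>-1.
\]
Since $(J+T)|_T=\up{g^*R|_T-\Delta_T}$, this says that $u$ is a section of $\sO_T(J+T)$ along $E$. As a section of $\sO_T(J^+)$, it is therefore regular and vanishes on the vertical components of $T\cap(S''-T)$. On horizontal double curves, the sections coming from the two sides agree. Extended by zero on $S''-\Sigma$, they glue to a section of $\sO_{S''}(J^+)$. The resulting map $\nu_*\mathcal L\to\sQ$ is an isomorphism at $\eta$.
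\end{proof}

\subsection{Subtracting the reduced boundary}\label{s2}
We now compare cohomology groups, first on one model and then along an MMP.

\begin{lem}\label{slide}
Let $(Y,\Delta)$ be a good Calabi--Yau pair over $U$, and put $S\coloneqq\down{\Delta}$. Let $A$ be admissible, and suppose that $A$ and $A+cS$ are nef and big for some $c\in\Q_{>0}$. Then the natural map
\[
H^i(Y,K_Y+\up{A})\to H^i(Y,K_Y+\up{A+cS})
\]
is surjective for $i=1$ and bijective for $i\geq2$.
\end{lem}
\begin{proof}
The function $s\mapsto\up{A+sS}$ is left continuous and jumps at finitely many rational points of $[0,c]$. So it suffices to compare $A$ with $A+\delta S$ for $0<\delta\ll1$. Both $\{-A\}$ and $\{-A-\delta S\}$ are then at most $\Delta-\delta S$.

Since $A-(K_Y+\Delta-\delta S)\sim_\Q A+\delta S$, the divisor $A$ is semiample. Let $\phi\colon Y\to Z$ be the associated birational contraction, so that $A=\phi^*A_Z$ with $A_Z$ ample. Choose $0\leq H\sim_\Q A+\delta S$ such that $(Y,\Gamma)$ is klt, where $\Gamma\coloneqq\Delta-\delta S+H$. As $K_Y+\Gamma\sim_\Q\phi^*A_Z$, the pair $(Z,\phi_*\Gamma)$ is also klt.

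The divisor $M\coloneqq A+\delta S-H\sim_\Q0$ is a pullback from $Z$. It satisfies $\{-M\}\leq\Gamma$ and $\up{M}=\up{A+\delta S}$. Apply Lemma \ref{models} to $A$ and to $M$, both on $Y$ and on $Z$. We get
\begin{align*}
R\phi_*\sO_Y(K_Y+\up{A})&=\sO_Z(K_Z+\up{A_Z})=Rg_*\sO_V(J(A_Z)),\\
R\phi_*\sO_Y(K_Y+\up{A+\delta S})&=\sO_Z(K_Z+\up{A_Z+\delta\phi_*S}),
\end{align*}
where $g\colon V\to Z$ is a log resolution. Now apply Proposition \ref{centers} to $(Z,\phi_*\Delta)$ and $A_Z$.
\end{proof}

\begin{lem}\label{descent}
Let $(X,\Delta)$ be a Calabi--Yau pair over $U$, and let $A$ be ample and admissible. Let $f\colon(Y_0,\Delta_0)\to(X,\Delta)$ be a $\Q$-factorial dlt modification, and assume that $\{\Delta_0\}$ is big. Then there are a birational contraction $(Y_0,\Delta_0)\dashrightarrow(Y,\Delta_Y)$ to a good Calabi--Yau pair over $U$ and numbers $0\leq\tau'<\tau$ in $\Q\cup\{\infty\}$ with the following properties. Let $A_0$ be the pushforward of $f^*A$ to $Y$, and put $S\coloneqq\down{\Delta_Y}$ and $A_t\coloneqq A_0-tS$.
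\begin{enumerate}
\item For rational $t\in[\tau',\tau)$, the divisor $A_t$ is nef and big, and the $\sO(U)$-module $\HH^i(A)$ is a quotient of $H^i(Y,K_Y+\up{A_t})$ for $i>0$.
\item If $\tau<\infty$, then $A_\tau$ is nef but not big.
\end{enumerate}
\end{lem}
\begin{proof}
We use the symbols $\Delta$, $S$, and $A_t$ on every model below. Note that $K+\{\Delta\}\sim_\Q-S$. An MMP for this klt divisor is crepant for $K+\Delta$ and preserves goodness.

First run such an MMP over $X$. On its output $Y_1$, the divisor $-S$ is semiample over $X$ by Theorem \ref{mmp} (1), so $A_t$ is nef for small $t\geq0$. Continue over $U$ with scaling of a large multiple of $A_0$. We obtain models $Y_1,\dots,Y_N$ and numbers $0=t_0<t_1\leq\dots\leq t_N\eqqcolon\tau$, the inverses of the scaling constants. The divisor $A_t$ is nef on $Y_j$ for $t_{j-1}\leq t\leq t_j$, and $A_{t_j}$ has the same pullback from $Y_j$ and $Y_{j+1}$.

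If $\tau=\infty$, then $-S$ is pseudo-effective on each $Y_j$. Otherwise, $A_\tau$ is pseudo-effective on each $Y_j$ and numerically trivial on the fibers of a Mori fiber space structure on $Y_N$. In both cases $A_t$ is big for $t<\tau$, because $A_0$ is big. Take $Y\coloneqq Y_j$ and $\tau'\coloneqq t_{j-1}$ for the least $j$ with $t_j=\tau$. Then (2) holds. We get (1) by applying Lemma \ref{slide} on each model, and \eqref{good} to pass from one model to the next.
\end{proof}

\subsection{Nadel vanishing}\label{s3}
We begin with Mori fiber spaces over a base of positive dimension.

\begin{lem}\label{mfs}
Let $X$ be a $\Q$-factorial projective klt threefold, and let $\psi\colon X\to Z$ be a $K_X$-Mori fiber space with $\dim Z>0$. Then $R^i\psi_*\sO_X(K_X+A)=0$ for $i>0$ and every $\psi$-ample $\Z$-divisor $A$.
\end{lem}
\begin{proof}
Fix a closed point $z\in Z$ with ideal $\mathfrak m$. Choose an ample $\Theta\geq0$ such that $(X,\Theta)$ is klt and $K_X+\Theta\sim_{\Q,Z}0$. Take a log resolution $g\colon V\to X$ of $\Theta$ and $\mathfrak m\sO_X$. Write $K_V+\Theta_V=g^*(K_X+\Theta)$ and $\mathfrak m\sO_V=\sO_V(-E)$. Let $c>0$ be maximal such that $(V,\Theta_V+cE)$ is sub-lc.

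The divisor $-E$ becomes free after adding the pullback of an ample divisor on $Z$. Applying Theorem \ref{mmp} (4) to the effective part of $\Theta_V+cE$, we find $0\leq H\sim_{\Q,Z}-cE$ such that adding $H$ keeps the pair sub-lc and creates no new lc place. Put $\Delta\coloneqq g_*(\Theta_V+cE+H)$. Over a small affine neighborhood $U$ of $z$, the pair $(X,\Delta)$ is a Calabi--Yau pair whose non-klt locus lies over $z$. The fractional part of the boundary on a dlt modification contains the horizontal part of $\Theta$, so it is big. Hence Lemma \ref{descent} applies to $A$.

As $S$ is vertical, every $A_t$ is big. Thus $\tau=\infty$ and $-S$ is nef over $U$. It follows that $\Supp S$ is the whole fiber of $Y\to U$ over $z$. Put $N\coloneqq K_Y+\up{A_{\tau'}}$ and let $i>0$. By Lemma \ref{slide}, the map $H^i(Y,N-mS)\to H^i(Y,N)$ is surjective for all $m\in\Z_{>0}$. For each $l$, we have $\sO_Y(N-mS)\subset\mathfrak m^l\sO_Y(N)$ for some $m$. So the maps
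\[
H^i(Y,N)\to H^i(Y,\sO_Y(N)/\mathfrak m^l\sO_Y(N))
\]
are all zero. By the theorem on formal functions, $H^i(Y,N)$ vanishes near $z$. The same holds for its quotient $\HH^i(A)=H^i(\psi^{-1}(U),K_X+A)$.
\end{proof}

Now let $(X,B)$ be as in Theorem \ref{A}. By Theorem \ref{mmp} (4), we can choose $0\leq\Theta\sim_\Q-(K_X+B)$ such that $(X,\Delta\coloneqq B+\Theta)$ is lc and has the same lc places as $(X,B)$. This is a Calabi--Yau pair over $\Spec k$ with $\down{\Delta}=\down{B}$, and $\Supp\Theta$ contains no lc center.

\begin{prop}\label{nadel}
Let $D$ be a $\Z$-divisor on $X$ such that $A\coloneqq D-(K_X+B)$ is ample. Then $\HH^i(A)=0$ for $i>0$.
\end{prop}
\begin{proof}
The divisor $A$ is admissible, since $\{-A\}=\{B\}$. On a dlt modification, the pullback of $\Theta$ is big and contained in the fractional part of the boundary. So Lemma \ref{descent} applies, and the transform $\Theta_Y$ of $\Theta$ is big. We have $\tau<\infty$ because $S\neq0$.

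Take $t\coloneqq\tau-\delta$ with $0<\delta\ll1$, and put $N\coloneqq K_Y+\up{A_t}$. It suffices to show that $H^i(Y,N)=0$ for $i>0$. Since $A_\tau-(K_Y+\Delta_Y-\delta S)\sim_\Q A_t$, the divisor $A_\tau$ is semiample. It defines a contraction $Y\to Z$ with $\dim Z<3$. Comparing coefficients, we find
\[
N\leq K_Y+\Delta_Y-\Theta_Y+A_\tau\sim_{\Q,Z}-\Theta_Y.
\]
Hence $N$ is not pseudo-effective over $Z$.

Choose $0\leq H\sim_\Q A_t$ such that $(Y,\Gamma\coloneqq\{-A_t\}+H)$ is klt. Then $N\sim_\Q K_Y+\Gamma$. An MMP for this divisor over $Z$ ends with a Mori fiber space $\psi\colon Y'\to Z'$. We mark pushforwards to $Y'$ with a prime. The divisor $M\coloneqq A_t-H$ satisfies $\{-M\}=\Gamma$ and $N=K_Y+\up{M}$. Since $M\sim_\Q0$, the divisors $M$ and $M'$ have the same pullback to a common resolution. Lemma \ref{models} gives
\[
H^i(Y,N)=\HH^i(M)=H^i(Y',N').
\]
The divisor $-N'$ is $\psi$-ample. So is $N'-K_{Y'}\sim_\Q\Gamma'$, because it is big and $\rho(Y'/Z')=1$. In particular, $-K_{Y'}$ is $\psi$-ample.

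Suppose that $\dim Z'>0$. Then $\psi_*\sO_{Y'}(N')=0$, and the higher direct images vanish by Lemma \ref{mfs}. Thus $H^i(Y',N')=0$ for all $i$.

Suppose that $\dim Z'=0$. Then $Z$ is a point, so $\delta S\sim_\Q A_t$ is nef. By the negativity lemma, the pullback of $S'$ to a common resolution is at least that of $S$. Hence every lc place of $(Y',\Delta_Y')$ has its center in $S'$. This pair is therefore good, and $S'$ is ample. For any ample $\Z$-divisor $L$ on $Y'$ and any $i\geq2$, Lemma \ref{slide} and Serre vanishing give
\[
H^i(Y',K_{Y'}+L)\cong H^i(Y',K_{Y'}+L+mS')=0,
\]
where $m$ is large and divisible. Taking $L=N'-K_{Y'}$, we get $H^i(Y',N')=0$ for $i\geq2$. Taking $L=-N'$, we get $H^2(Y',K_{Y'}-N')=0$. The last group is dual to $H^1(Y',N')$ by Theorem \ref{GR} (2).
\end{proof}

\subsection{A log canonical Fano fourfold}\label{s4}
In this subsection we assume only $p>5$. Put $G\coloneqq\Z/p\Z$. We construct two del Pezzo surfaces with $G$-actions.

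Let $E$ be an ordinary elliptic curve, on which $G$ acts by translation by a point of order $p$. Let $\mathcal M$ be the pullback of an ample line bundle on $E/G$. Then $G$ acts freely on $\widetilde C\coloneqq\PP_E(\sO_E\oplus\mathcal M)$. Contracting the negative section $E_0$ gives the projective cone $C$ over $E$. The divisor $-K_C$ is ample and Cartier, and $K_{\widetilde C}+E_0$ is the pullback of $K_C$ (\cite[Section 3.1]{Kol13}).

The second surface is
\[
T\coloneqq\{sx_1^2=t(x_2^2-x_1x_3)\}\subset\PP^1_{s,t}\times\PP^2_{x_1,x_2,x_3}.
\]
A generator of $G$ fixes $s$ and $t$, and acts by
\[
(x_1,x_2,x_3)\mapsto(x_1,\ x_2+x_1,\ x_3+2x_2+x_1).
\]
The only singular point of $T$ is $t=x_1=x_2=0$. In the chart $s=x_3=1$, the equation reads $(x_1-x_2^2)(x_1+x_2^2+t)=-x_2^4$, so this is an $A_3$-singularity. By adjunction, $\sO_T(-K_T)=\sO_T(1,1)$.

\begin{lem}\label{fourfold}
The quotient $X\coloneqq(C\times T)/G$ by the diagonal action is a projective lc fourfold, and $-K_X$ is ample.
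\end{lem}
\begin{proof}
The quotient map $q$ is \'etale outside $\{\text{vertex}\}\times T$, which has codimension two. Hence $q^*K_X=K_{C\times T}$. Taking norms, we see that $-K_X$ is $\Q$-Cartier and ample. Let $\widetilde T\to T$ be the minimal resolution. Since $G$ acts freely on $\widetilde C\times\widetilde T$, the variety $V\coloneqq(\widetilde C\times\widetilde T)/G$ is smooth, and so is the divisor $S\coloneqq(E_0\times\widetilde T)/G$. The morphism $V\to X$ is birational. The pullback of $K_X$ is $K_V+S$, as can be checked on the \'etale cover $\widetilde C\times\widetilde T$. Thus $X$ is lc.
\end{proof}

Let $\pi\colon T\to\PP^1$ be the projection. Put $m\coloneqq(p+1)/2$, and let $D_T\coloneqq m\ddiv(x_1)$. This is a $G$-invariant Cartier divisor of bidegree $(0,m)$.

\begin{lem}\label{invariants}
We have
\[
(\pi_*\sO_T(D_T))^G\cong\sO_{\PP^1}(\down{(p+1)/4})\oplus\sO_{\PP^1}(-\up{(p-1)/4}).
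\]
\end{lem}
\begin{proof}
Put $u\coloneqq s/t$ and $z\coloneqq x_2/x_1$. The parametrization $(1:z:z^2-u)$ identifies $T\cap\{t\neq0\}$ with $\mathbb A^1_u\times\PP^1_z$. There $\ddiv(x_1)$ is twice the section $z=\infty$, and $G$ acts by $z\mapsto z+1$. The sections of $\sO_T(D_T)$ are the polynomials in $z$ of degree at most $p+1$. So the invariant sections over $\mathbb A^1_u$ form a free module with basis $1$ and $z^p-z$.

The fiber over $t=0$ is $2\Lambda$, where $\Lambda=\{t=x_1=0\}$. The coefficient of $\Lambda$ in $D_T$ is $m$, and we have $\ord_\Lambda u=-2$ and $\ord_\Lambda z=-1$. For nonzero $a,b\in k(u)$, the orders of $a$ and $b(z^p-z)$ along $\Lambda$ are $-2\deg a$ and $-2\deg b-p$. These have different parity, so no cancellation occurs. Hence $a+b(z^p-z)$ is a section along $\Lambda$ if and only if
\[
\deg a\leq m/2=(p+1)/4\quad\text{and}\quad\deg b\leq(m-p)/2=-(p-1)/4.\qedhere
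\]
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{A}]
Take $p_0$ as in Theorem \ref{lift} and $\Delta$ as in Subsection \ref{s3}. Put $A\coloneqq D-(K_X+B)$, and let $g\colon V\to X$ be a log resolution. For a sufficiently ample Cartier divisor $L$ and $i>0$, Serre vanishing and Proposition \ref{nadel} give
\[
H^0\bigl(X,R^ig_*\sO_V(J(A))\otimes\sO_X(L)\bigr)=\HH^i(A+L)=0.
\]
Hence $R^ig_*\sO_V(J(A))=0$, and so $H^i(X,g_*\sO_V(J(A)))=\HH^i(A)=0$. Finally, we have $D=K_X+\up{A+\delta\down{\Delta}}$. By Proposition \ref{centers}, the quotient $\sO_X(D)/g_*\sO_V(J(A))$ has no higher cohomology either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $X$ and $q$ as in Lemma \ref{fourfold}. Since $q$ is \'etale in codimension one, the invariant divisor $C\times D_T$ equals $q^*D$ for a $\Q$-Cartier $\Z$-divisor $D$, and $\sO_X(D)=(q_*\sO_{C\times T}(C\times D_T))^G$. The pullback of $D-K_X$ corresponds to $\sO_C(-K_C)\boxtimes\sO_T(1,m+1)$, so $D-K_X$ is ample.

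Let $\rho\colon X\to\PP^1$ be induced by $\pi$. Since $H^0(C,\sO_C)=k$, we have $\rho_*\sO_X(D)=(\pi_*\sO_T(D_T))^G$. The Leray spectral sequence embeds $H^1(\PP^1,\rho_*\sO_X(D))$ in $H^1(X,\sO_X(D))$. By Lemma \ref{invariants}, this subspace has dimension $\up{(p-1)/4}-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For $n\geq4$, take the product of the fourfold in Theorem \ref{B} with $\PP^{n-4}$ and pull back $D$. This shows that (1) fails. For $n\leq3$, taking the product with $\PP^{3-n}$ reduces (1) to the case $n=3$. If $X$ is not klt, we apply Theorem \ref{A}. If $X$ is klt, we apply \cite[Theorem 1.3]{Jia} with $\Gamma=0$. That theorem states that, above an absolute bound on $p$, one has $H^i(X,\sO_X(D))=0$ for $i>0$ whenever $X$ is a projective threefold of Fano type, $(X,\Gamma)$ is klt, and $D$ is a $\Q$-Cartier $\Z$-divisor with $D-(K_X+\Gamma)$ nef and big.
\end{proof}

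\end{document}
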